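# Chains of roots and the equations of the singular set in a complex simple Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a complex simple Lie algebra of rank $\ell$. Kostant and Wallach decomposed a module $M$ of polynomials whose common zeros are the singular elements of $\mathfrak g$. Their proof rests on the theorem, due to R. Brylinski, that the Cartan subalgebras span the top eigenspace of the Casimir operator in $\wedge^\ell\mathfrak g$. We prove this by a short induction along chains of roots, using neither orbit closures nor the classification. The result is a self-contained proof of the structure theorem for $M$.

## 0. Introduction

**0.1.** Let $\mathfrak g$ be a complex simple Lie algebra with adjoint group $G$, rank $\ell$ and dimension $n=\ell+2r$. The Killing form $(x,y)$ is extended to $\wedge\mathfrak g$ by determinants, and is used to regard $S(\mathfrak g)$ as the ring of polynomials on $\mathfrak g$. If $\mathfrak s\subset\mathfrak g$ is a subspace of dimension $k$, write $[\mathfrak s]$ for the line $\wedge^k\mathfrak s$.

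For $x\in\mathfrak g$ define $\omega_x\in\wedge^2\mathfrak g$ by
$$(\omega_x,y\wedge z)=(x,[y,z]).\tag{0.1}$$
This is the element $-dx$ of [KW2]. The module studied in that paper is the image $M$ of the $G$-map
$$\Gamma:\wedge^{2r}\mathfrak g\to S^r(\mathfrak g),\qquad \Gamma(\zeta)(x)=\frac1{r!}(\omega_x^r,\zeta).\tag{0.2}$$
The radical of the alternating form (0.1) is the centralizer $\mathfrak g^x$, so $\omega_x^r=0$ exactly when $\dim\mathfrak g^x>\ell$. Thus the common zeros of $M$ are the singular elements of $\mathfrak g$.

**0.2.** Fix homogeneous generators $p_1,\dots,p_\ell$ of $S(\mathfrak g)^G$, and put
$$\psi(u_1,\dots,u_\ell)=\det(\partial_{u_i}p_j),\qquad u_i\in\mathfrak g.$$
For each partition of $\{1,\dots,2r\}$ into pairs, choose one even permutation $\nu$ for which the pairs are $\{\nu(2i-1),\nu(2i)\}$. Let $\Pi_r$ be the set of these permutations. The first main result of [KW2] is

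**Theorem 0.1** (Kostant–Wallach). *Let $u_1,\dots,u_\ell$ be a basis of a subspace $\mathfrak s\subset\mathfrak g$, and let $w_1,\dots,w_{2r}$ be a basis of $\mathfrak s^\perp$. There is a constant $\kappa\ne0$ such that, for every $x\in\mathfrak g$,*
$$\Gamma(w_1\wedge\cdots\wedge w_{2r})(x)=\sum_{\nu\in\Pi_r}\prod_{i=1}^r([w_{\nu(2i-1)},w_{\nu(2i)}],x)=\kappa\,\psi(u_1,\dots,u_\ell)(x).\tag{0.3}$$
*The minors $\psi$ formed from the $\ell$-element subsets of any basis of $\mathfrak g$ span $M$.*

Fix a Cartan subalgebra $\mathfrak h$, positive roots $\Delta_+$, and root vectors $e_\varphi$ with $(e_\varphi,e_{-\varphi})=1$. Let $\mathfrak b=\mathfrak h\oplus\mathfrak n$ be the corresponding Borel subalgebra. For $\Phi\subset\Delta_+$, taken in any order, put
$$\mathfrak a_\Phi=\sum_{\varphi\in\Phi}\mathbb Ce_\varphi,\qquad e_\Phi=\bigwedge_{\varphi\in\Phi}e_\varphi,\qquad\langle\Phi\rangle=\sum_{\varphi\in\Phi}\varphi.$$
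Call $\Phi$ an *ideal* if $\mathfrak a_\Phi$ is an ideal of $\mathfrak b$. Then $\mathfrak n$ kills $e_\Phi$, so $e_\Phi$ generates an irreducible $G$-module $V_\Phi$ of highest weight $\langle\Phi\rangle$. Write $\mathcal I$ for the set of ideals with $\ell$ elements.

Let $A_\ell\subset\wedge^\ell\mathfrak g$ be the span of the lines $[\mathfrak a]$, where $\mathfrak a$ is an abelian subalgebra of dimension $\ell$. Let $\mathrm{Cas}$ be the Casimir operator of the Killing form. The second and deeper main result of [KW2] is

**Theorem 0.2** (Kostant–Wallach). *As $G$-modules,*
$$M\cong A_\ell=\bigoplus_{\Phi\in\mathcal I}V_\Phi.\tag{0.4}$$
*The highest weights $\langle\Phi\rangle$ are distinct, so $M$ is multiplicity free with $\operatorname{card}\mathcal I$ irreducible components. The operator $\mathrm{Cas}$ acts on $M$ as the scalar $\ell$.*

**0.3.** The difficulty in Theorem 0.2 is to show that every $V_\Phi$ occurs in $M$. This amounts to showing that
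$$C=\operatorname{span}\,G\cdot[\mathfrak h]\tag{0.5}$$
contains $e_\Phi$ for every $\Phi\in\mathcal I$.

The equality $C=A_\ell$ goes back to Brylinski's unpublished thesis [RB]. In [KW2] it is quoted from Corollary 2 of [KW1], along with Lemma 12 there, which says that ideals of $\mathfrak b$ of dimension $\ell$ are abelian. The main theorem of [KW1] realizes these ideals as limits of conjugates of any regular centralizer. Saito [S] gave another proof for the centralizer of a regular nilpotent element, treating the simple types in turn. Each of these two papers is over thirty pages long.

The theorems on limits are stronger than Theorem 0.2 requires, and we neither use nor reprove them. Instead we apply root vectors to $[\mathfrak h]$, exchanging its factors one at a time for those of $e_\Phi$. A chain of roots tells us which root vectors to apply. This is Proposition 2.2, the contribution of this note, and it replaces both quotations from [KW1]. Its closest relative known to us is the stepwise deformation in §§3 and 5 of [S]. We know [RB] and [KW1] through their stated results, and have not compared their proofs with ours.

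The other ingredients are not new, but we prove them so that no work is hidden. Lemma 1.2(b) and §1.3 follow Kostant [K2] (see Theorems 5, 7 and 8 there), and §2.1 shortens the argument of §§2.1–2.2 in [KW2]. The proofs of Theorems 0.1 and 0.2 assume only textbook Lie theory.

## 1. Preliminaries

**1.1.** The Killing form is negative definite on a compact real form $\mathfrak k$ of $\mathfrak g$. Hence $\mathfrak g$ has an orthonormal basis $x_1,\dots,x_n$ lying in $\sqrt{-1}\,\mathfrak k$. The numbers $(x_a,[x_b,x_c])$ are purely imaginary, and the ordered monomials in the $x_a$ form an orthonormal basis of $\wedge\mathfrak g$.

Put $\mu=x_1\wedge\cdots\wedge x_n$. Define a $G$-map $\zeta\mapsto\zeta^*$ from $\wedge^{2r}\mathfrak g$ to $\wedge^\ell\mathfrak g$ by
$$\zeta\wedge u=(\zeta^*,u)\,\mu,\qquad u\in\wedge^\ell\mathfrak g.$$
It sends each monomial in the $x_a$ to the complementary one, up to sign, so it is a bijective isometry. Moreover
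$$[\mathfrak s^\perp]^*=[\mathfrak s]\qquad\text{if }\dim\mathfrak s=\ell.\tag{1.1}$$
Indeed, extend a basis $w_1,\dots,w_{2r}$ of $\mathfrak s^\perp$ to a basis of $\mathfrak g$ with exterior product $\mu$, and let $z_1,\dots,z_n$ be the dual basis. Then $(w_1\wedge\cdots\wedge w_{2r})^*=z_{2r+1}\wedge\cdots\wedge z_n$, which spans $[\mathfrak s]$.

**1.2.** A *chain* is a sequence of positive roots $\beta_1,\dots,\beta_m$ in which $\beta_1$ and all the differences $\beta_{i+1}-\beta_i$ are simple roots, and $\beta_m$ is the highest root.

**Lemma 1.1.** *Every positive root belongs to a chain, and every chain spans $\mathfrak h^*$.*

**Proof.** From a nonsimple positive root one can subtract some simple root and obtain a positive root. To a positive root other than the highest one can add some simple root and obtain a root, because $\mathfrak g$ has only one highest weight line. This gives the first assertion.

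The simple roots $\beta_1,\beta_2-\beta_1,\dots,\beta_m-\beta_{m-1}$ add up to the highest root. Since $\mathfrak g$ is simple, every simple root must occur among them. QED

**Lemma 1.2.** *(a) Every $\mathfrak b$-stable subspace $\mathfrak a\subset\mathfrak g$ of dimension $\ell$ equals $\mathfrak a_\Phi$ for some $\Phi\in\mathcal I$.*

*(b) If $\Phi,\Psi$ are ideals and $\langle\Phi\rangle=\langle\Psi\rangle$, then $\Phi=\Psi$.*

**Proof.** (a) The space $\mathfrak a$ is the sum of $\mathfrak a\cap\mathfrak h$ and some root spaces. Suppose $0\ne h\in\mathfrak a\cap\mathfrak h$, and choose a simple root $\alpha$ with $\alpha(h)\ne0$. Then $\mathfrak a$ contains $h$ and the root vectors of a chain starting at $\alpha$. By Lemma 1.1 this forces $\dim\mathfrak a>\ell$. Hence $\mathfrak a\cap\mathfrak h=0$. It follows that $e_{-\varphi}\notin\mathfrak a$ for $\varphi\in\Delta_+$, since $0\neq[e_\varphi,e_{-\varphi}]\in\mathfrak h$.

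(b) Put $\sigma=\langle\Phi\setminus\Psi\rangle=\langle\Psi\setminus\Phi\rangle$. Let $\alpha\in\Phi\setminus\Psi$ and $\beta\in\Psi\setminus\Phi$. As $\Phi$ and $\Psi$ are ideals, $\alpha-\beta$ is not a root, so $(\alpha,\beta)\le0$. Summing gives $(\sigma,\sigma)\le0$. Thus $\sigma=0$, and both differences are empty. QED

**1.3.** Let $E=\{u\in\wedge^\ell\mathfrak g\mid\mathrm{Cas}\,u=\ell u\}$.

**Proposition 1.3** (Kostant). *The eigenvalues of $\mathrm{Cas}$ on $\wedge^\ell\mathfrak g$ are at most $\ell$, and $\wedge^\ell\mathfrak g=E\oplus E^\perp$. A subspace $\mathfrak a$ of dimension $\ell$ satisfies $[\mathfrak a]\subset E$ if and only if it is abelian.*

**Proof.** For $y,z\in\mathfrak g$ one has
$$\sum_a[x_a,y]\wedge[x_a,z]=\omega_{[y,z]}.\tag{1.2}$$
In fact the left side, paired with $u\wedge v$, gives $([y,u],[z,v])-([y,v],[z,u])$. By invariance and the Jacobi identity this is $([y,z],[u,v])$.

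Let $Y=y_1\wedge\cdots\wedge y_\ell$. For $i<j$ let $Y_{ij}$ be $(-1)^{i+j-1}$ times the product with $y_i,y_j$ omitted. The $x_a$ act as derivations, and $\mathrm{Cas}=\sum_ax_a^2$ is the identity on $\mathfrak g$. So (1.2) gives
$$\mathrm{Cas}\,Y=\ell Y+2\sum_{i<j}\omega_{[y_i,y_j]}\wedge Y_{ij}.$$
Let $\varepsilon_a:\wedge^{\ell-2}\mathfrak g\to\wedge^\ell\mathfrak g$ be multiplication by $\omega_{x_a}$. By Laplace expansion its transpose is given by
$$\varepsilon_a^tY=\sum_{i<j}(x_a,[y_i,y_j])\,Y_{ij}.\tag{1.3}$$
In the monomial bases of §1.1 we have $\varepsilon_a=\sqrt{-1}\,R_a$ with $R_a$ a real matrix. Therefore
$$\mathrm{Cas}=\ell+2\sum_a\varepsilon_a\varepsilon_a^t=\ell-2\sum_aR_aR_a^t.$$
This is a real symmetric matrix with eigenvalues at most $\ell$, which proves the first sentence. It also shows that $E=\bigcap_a\operatorname{Ker}\varepsilon_a^t$. If the $y_i$ are linearly independent then so are the $Y_{ij}$, and the last assertion follows from (1.3). QED

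**Proposition 1.4** (Kostant). *One has $E\subset\sum_{\Phi\in\mathcal I}V_\Phi$.*

**Proof.** Let $\rho=\frac12\langle\Delta_+\rangle$. Recall that $\mathrm{Cas}$ acts on the irreducible module of highest weight $\lambda'$ by $|\lambda'+\rho|^2-|\rho|^2$. Every other weight $\lambda$ of that module satisfies $|\lambda+\rho|<|\lambda'+\rho|$ (see §§13.4, 21.3 and 22.3 in [H1]).

Let $\lambda$ be the highest weight of an irreducible submodule $V\subset E$, so that $|\lambda+\rho|^2-|\rho|^2=\ell$. Since $\mathrm{Cas}$ has no eigenvalue above $\ell$, the weight $\lambda$ can occur in an irreducible summand of $\wedge^\ell\mathfrak g$ only as its highest weight. Hence $\mathfrak n$ kills the whole $\lambda$-weight space of $\wedge^\ell\mathfrak g$.

That space has a basis of exterior products of weight vectors of $\mathfrak g$. Each such product spans a $\mathfrak b$-stable line, so its factors span a $\mathfrak b$-stable subspace. By Lemma 1.2(a) the product is a multiple of some $e_\Phi$ with $\Phi\in\mathcal I$. Thus $\sum_{\Phi\in\mathcal I} V_\Phi$ contains the highest weight vector of $V$, and so contains $V$. QED

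## 2. The description of $M$ by minors and by highest weights

**2.1.** Define the gradient by $(\nabla p(x),u)=\partial_up(x)$, and put
$$P(x)=\nabla p_1(x)\wedge\cdots\wedge\nabla p_\ell(x).$$
Then $P:\mathfrak g\to\wedge^\ell\mathfrak g$ is a $G$-equivariant polynomial map. It gives a $G$-map
$$F:\wedge^\ell\mathfrak g\to S(\mathfrak g),\qquad F(u)(x)=(P(x),u),$$
for which $F(u_1\wedge\cdots\wedge u_\ell)=\psi(u_1,\dots,u_\ell)$.

We need two classical facts. The set $G\cdot\mathfrak h$ is dense in $\mathfrak g$. The $p_j|\mathfrak h$ are basic invariants of the Weyl group, so their Jacobian is a nonzero multiple of $\pi=\prod_{\varphi\in\Delta_+}\varphi$ (see §23.1 in [H1] and §3.13 in [H2]).

**Proposition 2.1.** *The values of $P$ span $C$, so that $\operatorname{Ker}F=C^\perp$. Furthermore there is a constant $c\ne0$ such that, for all $x\in\mathfrak g$ and $\zeta\in\wedge^{2r}\mathfrak g$,*
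$$(\omega_x^r/r!)^*=c\,P(x),\qquad\Gamma(\zeta)=c\,F(\zeta^*).\tag{2.1}$$

**Proof.** Let $x\in\mathfrak h$. By equivariance $\nabla p_j(x)$ is fixed by $\exp\mathfrak h$. It therefore lies in $\mathfrak h$ and is the gradient of $p_j|\mathfrak h$. So $P(x)=\pi(x)\eta$ for a fixed nonzero $\eta\in[\mathfrak h]$. Hence $P(G\cdot\mathfrak h)$ spans $C$, and by density so does $P(\mathfrak g)$.

Still for $x\in\mathfrak h$, (0.1) gives
$$\omega_x=\sum_{\varphi\in\Delta_+}\varphi(x)\,e_{-\varphi}\wedge e_\varphi.$$
So $\omega_x^r/r!=\pi(x)\xi$ for a fixed nonzero $\xi\in[\mathfrak h^\perp]$. By (1.1), $\xi^*=c\eta$ with $c\ne0$. The first identity in (2.1) thus holds on $\mathfrak h$, and by equivariance and density it holds on $\mathfrak g$. The second follows from (0.2), because $*$ is an isometry. QED

**Proof of Theorem 0.1.** For any $\omega\in\wedge^2\mathfrak g$, the number $(\omega^r/r!,\,w_1\wedge\cdots\wedge w_{2r})$ is the Pfaffian of the matrix with entries $(\omega,w_i\wedge w_j)$. For $\omega=\omega_x$ this is the first equality in (0.3).

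By (1.1), $(w_1\wedge\cdots\wedge w_{2r})^*$ is a nonzero multiple of $u_1\wedge\cdots\wedge u_\ell$, so (2.1) gives the second equality. It also gives $M=\operatorname{Im}F$, from which the last assertion follows. QED

**2.2.** We come to the main step. The only properties of $C$ that it uses are that $C$ contains $[\mathfrak h]$ and is stable under $\mathfrak n$.

**Proposition 2.2.** *Let $\Phi$ be an ideal with $k\le\ell$ elements. There is a subspace $\mathfrak t\subset\mathfrak h$ of dimension $\ell-k$, on which all roots of $\Phi$ vanish, such that*
$$[\mathfrak t]\wedge e_\Phi\subset C.\tag{2.2}$$
*In particular $e_\Phi\in C$ for all $\Phi\in\mathcal I$.*

**Proof.** We use induction on $k$. For $k=0$ take $\mathfrak t=\mathfrak h$. For $k>0$ let $\varphi\in\Phi$ have least height. Then $\Psi=\Phi\setminus\{\varphi\}$ is an ideal. By induction there is a subspace $\mathfrak s\subset\mathfrak h$ of dimension $\ell-k+1>0$, on which $\Psi$ vanishes, with $[\mathfrak s]\wedge e_\Psi\subset C$.

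Take a chain $\beta_1,\dots,\beta_m$ containing $\varphi$, say $\varphi=\beta_j$. Since the chain spans $\mathfrak h^*$, there is a largest $i$ with $\beta_i|\mathfrak s\ne0$. The roots that follow $\varphi$ in the chain belong to $\Psi$, so $i\le j$. Put
$$\mathfrak t=\mathfrak s\cap\operatorname{Ker}\beta_i.$$
Then $\dim\mathfrak t=\ell-k$, and all of $\beta_i,\beta_{i+1},\dots,\beta_m$ vanish on $\mathfrak t$. In particular $\varphi$ does, and hence so does every root of $\Phi$.

Let $v$ span $[\mathfrak t]\wedge e_\Psi$, and choose $h\in\mathfrak s$ with $\beta_i(h)\neq0$. Then $h\wedge v\in C$. If a positive root $\alpha$ vanishes on $\mathfrak t$, then $e_\alpha$ kills both $[\mathfrak t]$ and $e_\Psi$, so that
$$e_\alpha\cdot(y\wedge v)=[e_\alpha,y]\wedge v\qquad\text{for all }y\in\mathfrak g.\tag{2.3}$$
Apply (2.3) successively with
$$\alpha=\beta_i,\quad\beta_{i+1}-\beta_i,\quad\dots,\quad\beta_j-\beta_{j-1},$$
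all of which are positive roots vanishing on $\mathfrak t$. (If $i=j$, only the first is used.) Recall that $[e_\alpha,e_\beta]\ne0$ whenever $\alpha+\beta$ is a root. Up to nonzero scalars we therefore obtain
$$h\wedge v\ \longmapsto\ e_{\beta_i}\wedge v\ \longmapsto\ e_{\beta_{i+1}}\wedge v\ \longmapsto\ \cdots\ \longmapsto\ e_{\beta_j}\wedge v.$$
All these vectors lie in $C$, and the last one spans $[\mathfrak t]\wedge e_\Phi$. QED

**Remark 2.3.** The chain matters when the roots of $\Phi$ are linearly dependent. In $\mathfrak{sl}_5$ let $\mathfrak a_\Phi$ be spanned by the matrix units $e_{15},e_{14},e_{25},e_{24}$. Applying the first three to $[\mathfrak h]$ gives the line through $h\wedge e_{15}\wedge e_{14}\wedge e_{25}$, where $h=\operatorname{diag}(1,1,-4,1,1)$. This vector is killed by $e_{24}$. Applying $e_{23}$ and then $e_{34}$ instead produces a nonzero multiple of $e_\Phi$.

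**2.3.** We can now identify $C$, and with it $M$.

**Theorem 2.4** (Kostant; Brylinski; Kostant–Wallach). *One has*
$$C=A_\ell=E=\bigoplus_{\Phi\in\mathcal I}V_\Phi,\tag{2.4}$$
*and the summands are pairwise inequivalent. The ideals of $\mathfrak b$ of dimension $\ell$ are the $\mathfrak a_\Phi$ with $\Phi\in\mathcal I$, and they are all abelian.*

**Proof.** We have
$$C\subset A_\ell\subset E\subset\sum_{\Phi\in\mathcal I}V_\Phi\subset C.$$
The first inclusion holds because Cartan subalgebras are abelian. The others are Propositions 1.3, 1.4 and 2.2, in that order. By Lemma 1.2(b) the $V_\Phi$ are inequivalent, so their sum is direct. The last sentence follows from Lemma 1.2(a) and Proposition 1.3, since $e_\Phi\in E$. QED

**Proof of Theorem 0.2.** By Proposition 2.1 and (2.4), the $G$-map $F$ has image $M$ and kernel $E^\perp$. Since $\wedge^\ell\mathfrak g=E\oplus E^\perp$, it restricts to an isomorphism
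$$F:A_\ell=E\longrightarrow M.\tag{2.5}$$
All the assertions now follow from Theorem 2.4 and the definition of $E$. QED

**Remark 2.5.** By (2.5), the component of $M$ indexed by $\Phi=\{\varphi_1,\dots,\varphi_\ell\}$ has the minor $\psi(e_{\varphi_1},\dots,e_{\varphi_\ell})$ as a highest weight vector.

We also recover the sharper form of Theorem 0.2 given as Theorem 2.13 in [KW2]. Since $*$ is a $G$-isometry, $\ell$ is the largest eigenvalue of $\mathrm{Cas}$ on $\wedge^{2r}\mathfrak g$, and $*$ carries its eigenspace $M_{2r}$ onto $E$. By (2.1) and (2.5), $\operatorname{Ker}\Gamma=M_{2r}^\perp$ and $\Gamma:M_{2r}\to M$ is an isomorphism.

**2.4.** The spanning theorem for an arbitrary regular centralizer (Corollary 2 in [KW1]) is an input in [KW2]. It can now be obtained as a consequence, with the help of two results of Kostant that were not used above. Call a polynomial *harmonic* if it is killed by every $G$-invariant constant coefficient differential operator without constant term. The elements of $M$ are harmonic (Corollary 3.3 in [K3]). A harmonic polynomial that vanishes on the orbit of a regular element is zero [K1].

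**Corollary 2.6.** *If $\dim\mathfrak g^x=\ell$, then $G\cdot[\mathfrak g^x]$ spans $A_\ell$.*

**Proof.** The form $\omega_x$ has rank $2r$ and radical $\mathfrak g^x$, so $\omega_x^r$ spans $[(\mathfrak g^x)^\perp]$. By (1.1) and (2.1), $P(x)$ spans $[\mathfrak g^x]$, which therefore lies in $C=A_\ell$.

Suppose $u\in A_\ell$ is orthogonal to $G\cdot[\mathfrak g^x]$. Then the harmonic polynomial $F(u)$ vanishes on $G\cdot x$. Hence $F(u)=0$, and $u=0$ by (2.5). As the form is nondegenerate on $A_\ell$, the result follows. QED
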